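\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\g}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\begin{document}
\title[Polar actions on Damek--Ricci spaces and in negative curvature]{Polar actions on Damek--Ricci spaces and on homogeneous manifolds of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify polar actions on nonsymmetric Damek--Ricci spaces up to orbit equivalence. We also determine the polar actions on all nonsymmetric homogeneous manifolds of negative curvature and on all simply connected nilmanifolds.
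\end{abstract}

\maketitle

\section{Introduction}

A proper isometric action on a complete Riemannian manifold is called polar when some complete connected submanifold, a section, intersects all the orbits and is perpendicular to them wherever it does so. Rotations of $\R^3$ about an axis are a first example, with the planes through the axis as sections. Another is the action of a compact Lie group on itself by conjugation, whose sections are the maximal tori. Every action of cohomogeneity one is polar as well. The general theory can be found in~\cite{BCO,Gorodski,PalaisTerng}.

Sections are totally geodesic, so polar actions are rare, and most classification results concern symmetric spaces. Dadok~\cite{Dadok} classified polar representations. The irreducible compact case was treated by Podest\`a and Thorbergsson~\cite{PT} in rank one, and by Kollross~\cite{Kollross02} and Kollross and Lytchak~\cite{KL} in higher rank. Wu~\cite{Wu} dealt with real hyperbolic spaces, and D\'iaz-Ramos, Dom\'inguez-V\'azquez and Kollross~\cite{DDK} with complex hyperbolic spaces. Recently, D\'iaz-Ramos and Lorenzo-Naveiro~\cite{DL} classified the polar actions without singular orbits on all noncompact symmetric spaces of rank one.

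Much less is known for other homogeneous spaces. Polar isotropy actions were studied in~\cite{DDKiso}, and the three-dimensional case was solved in~\cite{DFO}. The work closest to ours is that of Kollross~\cite{KollrossDR} on Damek--Ricci spaces. These are the counterexamples to the Lichnerowicz conjecture found in~\cite{DamekRicci}; by Heber's theorem~\cite{Heber}, they include all nonsymmetric simply connected homogeneous harmonic manifolds. Kollross constructed polar actions on every Damek--Ricci space and obtained partial classifications, for particular groups or for sections of a prescribed form. The general classification remained open.

In this article we solve this problem. We obtain the solution from a theorem on Heintze groups with arbitrary left-invariant metrics, which also covers every nonsymmetric homogeneous manifold of negative curvature.

All our actions are described by the following data. Let $N$ be a simply connected nilpotent Lie group with a left-invariant metric. A \emph{polar pair} $(\g m,Q)$ consists of an ideal $\g m$ of $\g n$ and a compact connected group $Q$ of orthogonal automorphisms of $\g n$ that preserves $\g m$ and acts polarly on $W=\g n\ominus\g m$. We write $\sigma\subseteq W$ for a section of this representation, and $M=\exp\g m$. The Lie algebra of a Damek--Ricci space is written $\g a\oplus\g n$, where $\g n=\g v\oplus\g z$ is a generalized Heisenberg algebra with Clifford multiplication~$J$.

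\begin{maintheorem}\label{th:DR}
Let $S$ be a nonsymmetric Damek--Ricci space.
\begin{enumerate}[\rm (1)]
\item Up to orbit equivalence, the nontrivial polar actions on $S$ are exactly those of the connected groups with Lie algebra $\g b\oplus\g m\oplus\g q$, where $(\g m,Q)$ is a polar pair, $[\sigma,\sigma]=0$, and one of the following holds:
\begin{enumerate}[\rm (a)]
\item $\g z\subseteq\g m$ and $\g b\in\{0,\g a\}$;
\item $\g m\subsetneq\g z$, $\g b=\g a$, and $\sigma=\sigma'\oplus\R Z$ with $\sigma'\subseteq\g v$, $Z\in\g z$, $[\sigma',J_Z\sigma']\subseteq\R Z$.
\end{enumerate}
\item Two such actions, with data $(\g b_i,\g m_i,Q_i)$, are orbit equivalent if and only if $\g b_1=\g b_2$ and some orthogonal automorphism of $\g n$ maps $\g m_1$ to $\g m_2$ and the $Q_1$-orbits in $\g n\ominus\g m_1$ to the $Q_2$-orbits in $\g n\ominus\g m_2$.
\item Case (b) occurs if and only if $\dim\g z\in\{2,3\}$ or $(\dim\g z,\dim\g v)=(6,8)$.
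\end{enumerate}
\end{maintheorem}

The actions in (a) are those of~\cite[Theorem~1.1]{KollrossDR}. The actions in (b) are analogues of the actions of $\mathsf{SO}^0(1,1)\times Q$ on complex hyperbolic spaces in~\cite{DDK}.

A \emph{Heintze group} is a semidirect product $S=NA$ with Lie algebra $\R B\oplus\g n$, where the eigenvalues of $D=\ad(B)|_{\g n}$ have positive real parts. We allow any left-invariant metric, and take $B$ to be a unit vector orthogonal to $\g n$. Let $G$ be the identity component of the group of isometries that preserve the vector field $B$, and let $K$ be its isotropy group at $e$. Every homogeneous manifold of negative curvature is a Heintze group~\cite{Heintze}. If it is not symmetric, then $G$ is its full connected isometry group (Lemma~\ref{lem:isom}). Replacing $B$ by an element of $B+\g k$ presents the same manifold as another Heintze group; we call this a \emph{change of presentation}.

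Suppose that $D$ preserves $\g m$ and commutes with $Q$. Write the map that it induces on $W\cong\g n/\g m$ as $E+C$, with $E$ symmetric and $C$ skew-symmetric, and let $W_\mu=\ker(E-\mu)$. We call $(\g m,Q)$ \emph{adapted} if, in addition, $Cw\in\g qw$ for all $w\in W$.

\begin{maintheorem}\label{th:main}
Let $S$ be a Heintze group. A closed connected subgroup of $G$ acts polarly on $S$ if and only if, up to conjugation and change of presentation, it has the same orbits as one of the following groups. Here $(\g m,Q)$ is a polar pair with $Q\subseteq K$, and $\lambda>0$.
\begin{enumerate}[\rm (I)]
\item $M\rtimes Q$, where $\sigma$ is a subalgebra, $[\g n,\g qW]\subseteq\g m$, and $e^{tD}\g m\perp e^{tD}W$ for all $t\in\R$.
\item $MA\rtimes Q$, where the pair is adapted, $W=W_\lambda$, and either $\dim\sigma\le1$, or $DW\subseteq W$ and $[\sigma,\sigma]=0$.
\item $MA\rtimes Q$, where the pair is adapted, $W=W_\lambda\oplus W_{2\lambda}$ with both summands nonzero, $DW\subseteq W$, and the following hold. The maps $J_Z$ of $W_\lambda$ defined by $\ip{J_Z\xi}{\eta}=\ip{[\xi,\eta]}{Z}$ satisfy $J_Z^2=-4\lambda^2|Z|^2\id$ for all $Z\in W_{2\lambda}$. Moreover, $[\sigma,\sigma]=0$ and $\sigma=\sigma_\lambda\oplus\R Z$ with $\sigma_\lambda\subseteq W_\lambda$, $Z\in W_{2\lambda}$, $[\sigma_\lambda,J_Z\sigma_\lambda]\subseteq\R Z$.
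\end{enumerate}
\end{maintheorem}

The actions of type (I) preserve the horospheres. The nontransitive actions of types (II) and (III) are pulled back from the quotient $S/M$, which is homothetic to a real hyperbolic space or to a Damek--Ricci space, respectively. Thus, in type (III), polarity forces the Clifford relations, although nothing was assumed about the metric. Type (I) rests on the following result.

\begin{maintheorem}\label{th:nil}
Let $N$ be a simply connected nilpotent Lie group with a left-invariant metric. Up to orbit equivalence, the polar actions on $N$ are exactly those of the groups $M\rtimes Q$, where $(\g m,Q)$ is a polar pair such that $\sigma$ is a subalgebra and $[\g n,\g qW]\subseteq\g m$.
\end{maintheorem}

\begin{maincorollary}\label{cor}
On a nonsymmetric homogeneous manifold of negative curvature, a polar action preserves the horospheres or has sections of constant curvature. On a nonsymmetric Damek--Ricci space, a nontrivial polar action has no fixed points, and its sections have constant curvature $-1/4$ if their dimension is at least two. If it has no singular orbits, it is orbit equivalent to the action of the group with Lie algebra $\g b\oplus(\g n\ominus W)$, where $\g b\subseteq\g a$ and $W\subseteq\g v$ is abelian.
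\end{maincorollary}

The last assertion shows that the list of foliations in~\cite{DL} remains complete without symmetry. As in~\cite{DDK}, our classification is stated in terms of polar representations, and we do not enumerate the subspaces $W$ that carry them. For symmetric spaces, Theorem~\ref{th:main} only concerns actions with a fixed point at infinity.

Our starting point is the method of~\cite{DL}. There, the group is conjugated by elements of $N$ until a normal vector lies in $\g a$ or comes from the simple root space, and the section is then split by the Jacobi operator of that vector. In our setting there are no Lie triple systems, and the Jacobi operators are not known in advance. We use instead that a normal vector of lowest weight stays normal along a whole subgroup. Its Jacobi operator must then preserve the tangent spaces of a whole family of conjugate actions, and this forces it to be scalar on a large subspace. The resulting equality of sectional curvatures is the Clifford relation.

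Section~\ref{sec:prelim} fixes notation and collects known facts. In Section~\ref{sec:examples} we decide which of the model actions are polar. Section~\ref{sec:general} contains normal forms and a lemma on invariant submanifolds. Nilmanifolds and actions of type (I) are treated in Section~\ref{sec:nil}, and the proof of Theorem~\ref{th:main} is completed in Section~\ref{sec:hyp}. Theorem~\ref{th:DR} and Corollary~\ref{cor} are proved in Section~\ref{sec:DR}.

\section{Preliminaries}\label{sec:prelim}

The tangent spaces of a Lie group are identified with its Lie algebra by left translations. Acting groups are connected and act properly. We write $T_g$ for the tangent space at $g$ to the orbit through $g$, and call $g$ \emph{regular} if $\dim T_g$ is maximal. For a representation of $Q$ on $W$, we denote by $W^Q$ the space of fixed vectors and by $\g qW$ the span of the spaces $\g qw$, so that $W=W^Q\oplus\g qW$.

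\subsection{Heintze groups}\label{sec:heintze}\hfill

The isometry group of a simply connected nilpotent group $N$ with a left-invariant metric is the semidirect product of $N$ and its group of orthogonal automorphisms~\cite{Wilson}.

Let $S=NA$ be a Heintze group. In the coordinates $(n,t)\mapsto n\exp(tB)$, its metric is $dt^2+\ip{e^{-tD}\cdot}{e^{-tD}\cdot}$, and $B=\operatorname{grad}t$. The level sets of $t$ are called \emph{horospheres}. An element $k\in K$ preserves the horosphere $N$, so it acts by $(n,t)\mapsto(k(n),t)$ through an orthogonal automorphism of $N$. Hence $G=N\rtimes(K\rtimes A)$, and $N\rtimes K$ is the subgroup that preserves every horosphere.

If $T\in\g k$, then $\exp t(B+T)\in K\exp tB$. Therefore $e^{t(D+T)}\to0$ as $t\to-\infty$, and $N\exp\R(B+T)$ is a Heintze group that acts simply transitively on $S$. This is the change of presentation mentioned in the introduction.

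The next fact is well known.

\begin{lemma}\label{lem:isom}
If $S$ has negative curvature and is not symmetric, then every isometry preserves $B$.
\end{lemma}

\begin{proof}
The integral curves of $B$ are geodesics with a common endpoint $\infty$. The curvature is bounded away from zero, so every other ideal point is the initial point of one of them. Thus $S$ is transitive on the ideal points different from $\infty$. If some isometry moved $\infty$, the isometry group would be transitive on the ideal boundary, and every unit vector could be moved to a value of $B$. Then $S$ would be two-point homogeneous, hence symmetric~\cite{Szabo}.
\end{proof}

\subsection{Damek--Ricci spaces}\label{sec:DRprelim}\hfill

We refer to~\cite{BTV} and~\cite[Section~2]{KollrossDR} for this material. Let $\g n=\g v\oplus\g z$ be an orthogonal sum with $\g z$ central and $[\g v,\g v]\subseteq\g z$, and define $\ip{J_Zu}{v}=\ip{[u,v]}{Z}$. It is a \emph{generalized Heisenberg algebra} if $J_Z^2=-|Z|^2\id$ for all $Z\in\g z$. In that case
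\[
[v,J_Zv]=|v|^2Z,\qquad TJ_Z-J_ZT=J_{TZ}
\]
for every skew-symmetric derivation $T$. By the first identity, an ideal of $\g n$ contains $\g z$ or is contained in $\g z$.

The associated \emph{Damek--Ricci space} is the Heintze group with $D=\frac12$ on $\g v$ and $D=1$ on $\g z$. We put $\g a=\R B$. For $\g v\neq0$, it is symmetric exactly when $\dim\g z\le1$, or $\dim\g z=3$ and $\g v$ is isotypic, or $(\dim\g z,\dim\g v)=(7,8)$. If it is not symmetric, its isometry group is the semidirect product of $S$ and the group of orthogonal automorphisms of $\g n$~\cite{Damek}. Let $Z_i$ be an orthonormal basis of $\g z$ and $J_i=J_{Z_i}$. Then $\g k$, acting on $\g v$, is spanned by the products $J_iJ_j$ with $i<j$ and by the skew-symmetric maps that commute with all the $J_i$.

\subsection{Polar actions}\hfill

Sections are allowed to be immersed, although all those found below are closed and embedded. They are totally geodesic. The slice representation at a point is polar, and its sections are the tangent spaces of the sections through that point~\cite{PalaisTerng}.

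Let $X^*$ be the Killing field induced by $X\in\g h$, and put
\[
F_X(u,u')=2\ip{\nabla_uX^*}{u'}=d(X^*)^\flat(u,u').
\]
Heintze, Liu and Olmos~\cite[Appendix~A]{HLO} proved that a proper isometric action on a complete manifold is polar if and only if the normal distribution of the principal orbits is integrable. By the Frobenius theorem, this can be stated as follows.

\begin{proposition}\label{prop:criterion}
The action of $H$ is polar if and only if, for all $X\in\g h$, the form $F_X$ vanishes on the normal spaces at regular points. In this case $F_X$ vanishes on every tangent space of a section.
\end{proposition}

Let $S$ be a Lie group with a left-invariant metric, on which $Q$ acts by orthogonal automorphisms. For $X\in\g s\rtimes\g q$ and $g\in S$, write $\Ad(g^{-1})X=Y+T$ with $Y\in\g s$ and $T\in\g q$. Then $X^*_g=Y$, and the Koszul formula gives, at $g$,
\begin{equation}\label{eq:F}
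F_X(u,u')=2\ip{Tu}{u'}+\ip{[Y,u]}{u'}-\ip{[Y,u']}{u}-\ip{[u,u']}{Y}.
\end{equation}

We also need the following standard consequences of~\cite{Dadok}.

\begin{lemma}\label{lem:rep}
Let $W$ be a polar representation of a compact connected Lie group $Q$.
\begin{enumerate}[\rm (i)]
\item If $W=W'\oplus W''$ is an invariant orthogonal decomposition, then $Q(w'+w'')=Qw'\times Qw''$. The sections of $W$ are the sums of a section of $W'$ and a section of $W''$. The nontrivial irreducible summands of $W$ are pairwise inequivalent.
\item The space $W\ominus\g qw$ is the union of the sections that contain $w$. The sections cover $W$, and their intersection is $W^Q$.
\item If $W^Q=0$, every invariant skew-symmetric bilinear form vanishes on the sections.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from~\cite[Theorem~4]{Dadok}, and (ii) from the polarity of slice representations. In (iii), the normalizer of a section acts on it as a reflection group without nonzero fixed vectors. If $\beta$ is an invariant skew form on the section and $a$ is normal to a mirror, then $\beta(a,\cdot)=0$. Such vectors $a$ span the section.
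\end{proof}

\section{The examples}\label{sec:examples}

Let $\g m$ be a $Q$-invariant ideal of $\g n$ with $[\g n,\g qW]\subseteq\g m$. For $T\in\g q$ and $w\in W$ we have $\Ad(\exp(-w))T\equiv T+Tw$ modulo $\g m$. So the orbits of $M\rtimes Q$ in $N=M\exp W$ satisfy
\begin{equation}\label{eq:tangent}
T_{\exp w}=\g m\oplus\g qw,\qquad w\in W.
\end{equation}

\begin{proposition}\label{prop:exI}
The actions in Theorem~\ref{th:nil} are polar with section $\exp\sigma$. The actions of type {\rm(I)} are polar with section $\exp(\sigma)A$.
\end{proposition}

\begin{proof}
The subgroup $\exp\sigma$ meets all orbits in $N$, and it does so orthogonally by~\eqref{eq:tangent}. For type (I), we need the same orthogonality for each inner product $\ip{e^{-tD}\cdot}{e^{-tD}\cdot}$. This inner product is $Q$-invariant and makes $\g m$ orthogonal to $W$. By Lemma~\ref{lem:rep}(i), on $W$ it is given by an operator that preserves $W^Q$ and is scalar on each nontrivial irreducible summand. Such an operator preserves $\sigma$, and the claim follows.
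\end{proof}

For the other two types we prove a converse as well, since it will be needed in Section~\ref{sec:hyp}.

\begin{proposition}\label{prop:exII}
Let $(\g m,Q)$ be an adapted polar pair with $W=W_\lambda\oplus W_{2\lambda}$ and $W_\lambda\ne0$. If $W_{2\lambda}\ne0$, assume that
\begin{equation}\label{eq:hyp}
DW_\lambda\subseteq W_\lambda,\qquad[W_\lambda,W_{2\lambda}]=0,\qquad J_Z^2=-4\lambda^2|Z|^2\id\quad(Z\in W_{2\lambda}).
\end{equation}
Then $MA\rtimes Q$ acts polarly if and only if it is of type {\rm(II)} or {\rm(III)}. In this case, sections of dimension at least two have constant curvature $-\lambda^2$.
\end{proposition}

Every group of type (III) satisfies~\eqref{eq:hyp}, because any vector of $W_\lambda$ and any vector of $W_{2\lambda}$ lie in a common section.

\begin{proof}
We rescale the metric so that $\lambda=1/2$, and write $\sigma=\sigma_\lambda\oplus\sigma_{2\lambda}$ by Lemma~\ref{lem:rep}(i). Since $Cw\in\g qw$, the map $C$ preserves every $Q$-invariant subspace, so it commutes with $E$. It follows that $E$ and $C$ are derivations of $\g n/\g m$, which is therefore a generalized Heisenberg algebra, abelian if $W_{2\lambda}=0$.

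The quotient $\bar S=S/M$ has the metric $dt^2+\ip{e^{-tE}\cdot}{e^{-tE}\cdot}$, so we regard it as the Damek--Ricci space $\bar N\bar A$ with derivation $E$. As $e^{tC}$ preserves each $Q$-orbit, the orbits of $MA\rtimes Q$ are the preimages of those of $\bar A\times Q$ under the Riemannian submersion $S\to\bar S$. Let $\Omega$ be the $\g m$-component of the Lie bracket on the horizontal space $\R B\oplus W$. By the integrability criterion, our action is polar if and only if $\bar A\times Q$ acts polarly on $\bar S$ and $\Omega$ vanishes on the normal spaces at regular points. It suffices to test both conditions at the points $g=\exp(v+z)$, with $v\in\sigma_\lambda$ and $z\in\sigma_{2\lambda}$ regular.

\emph{Step 1: the action on $\bar S$.} In this step, brackets are taken in $\bar{\g s}$. For $T\in\g q$,
\[
\Ad(g^{-1})B=B+\tfrac12v+z,\qquad\Ad(g^{-1})T=T+Tv+\bigl(Tz-\tfrac12[v,Tv]\bigr).
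\]
Hence the normal space at $g$ is spanned by the vectors
\begin{equation}\label{eq:normal}
\hat\xi=\xi-\tfrac12\ip{\xi}{v}B\quad(\xi\in\sigma_\lambda),\qquad
\hat Z=Z+\tfrac12J_Zv-\ip{Z}{z}B\quad(Z\in\sigma_{2\lambda}).
\end{equation}
Let $X=B$ or $X\in\g q$, and write $\Ad(g^{-1})X=T+cB+x+y$ with $x\in W_\lambda$, $y\in W_{2\lambda}$. For $u_i=a_iB+\eta_i+Z_i$, formula~\eqref{eq:F} becomes
\begin{align*}
F_X(u_1,u_2)={}&2\ip{Tu_1}{u_2}-a_1\ip{x+2y}{u_2}+a_2\ip{x+2y}{u_1}\\
&+\ip{J_{Z_2}x}{\eta_1}-\ip{J_{Z_1}x}{\eta_2}-\ip{[\eta_1,\eta_2]}{y}.
\end{align*}
This is polynomial in $(v,z)$, so we may drop the regularity of $v$ and $z$.

First, $F_X(\hat\xi,\hat\eta)=-\ip{[\xi,\eta]}{y}$. The parts of the vectors $y$ that are linear in $z$ span $\sigma_{2\lambda}+\g q\sigma_{2\lambda}=W_{2\lambda}$. So these expressions vanish if and only if $[\sigma_\lambda,\sigma_\lambda]=0$, which we now assume.

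Second, we claim that
\[
F_X(\hat\xi,\hat Z)=-\tfrac12\ip{\Delta}{y},\qquad\text{where }\Delta=[\xi,J_Zv]-\ip{\xi}{v}Z.
\]
For $X=B$ this is immediate. For $X=T\in\g q$ it follows from the two identities
\[
\ip{x+2y}{\hat Z}=\ip{y}{Z},\qquad\ip{T\xi}{J_Zv}+\ip{J_ZTv}{\xi}=-\ip{J_{TZ}v}{\xi}=0.
\]
As before, these expressions vanish if and only if $\Delta=0$. Since $\Delta\perp Z$, this means that $[\sigma_\lambda,J_Z\sigma_\lambda]\subseteq\R Z$.

Third, suppose that $Z,Z'\in\sigma_{2\lambda}$ are orthonormal. Take $v\neq0$ regular and $z=sZ$. As $J_{Z'}v\perp\sigma_\lambda$, Lemma~\ref{lem:rep}(i) gives $T\in\g q$ with $TZ=0$ and $Tv=J_{Z'}v$. Then $F_T(\hat Z,\hat Z')$ is an affine function of $s$ with slope $\ip{y}{Z'}=-\frac12|v|^2\ne0$.

Thus $\bar A\times Q$ acts polarly if and only if $\dim\sigma_{2\lambda}\le1$, $[\sigma_\lambda,\sigma_\lambda]=0$, and $[\sigma_\lambda,J_Z\sigma_\lambda]\subseteq\R Z$ for $Z\in\sigma_{2\lambda}$.

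\emph{Step 2: the tensor $\Omega$.} Brackets are now taken in $\g s$. We have
\[
\Omega(\hat\xi,\hat\eta)=\Omega(\xi,\eta)-\tfrac12\ip{\xi}{v}\Omega(B,\eta)+\tfrac12\ip{\eta}{v}\Omega(B,\xi).
\]
This vanishes identically if and only if $\Omega(\sigma_\lambda,\sigma_\lambda)=0$ and, when $\dim\sigma_\lambda\ge2$, also $\Omega(B,\sigma_\lambda)=0$. If $W_{2\lambda}=0$, these are the conditions of type (II).

Let $W_{2\lambda}\ne0$, and define $\Theta\colon W_{2\lambda}\to\g m$ by $\Theta Z=\Omega(B,Z)$. By~\eqref{eq:hyp},
\[
2\Omega(\hat\xi,\hat Z)=\Omega(\xi,J_Zv)-\ip{\xi}{v}\Theta Z.
\]
Suppose that this vanishes. The section is arbitrary, so $[\xi,J_Z\xi]=|\xi|^2(Z+\Theta Z)$ for all $\xi\in W_\lambda$ and $Z\in W_{2\lambda}$. Polarizing in $\xi$ gives $[C\xi,J_Z\xi]+[\xi,J_ZC\xi]=0$. Now apply the derivation $D$ to $[\xi,J_Z\xi]$, using $D=\frac12+C$ on $W_\lambda$ and $CJ_Z=J_{CZ}+J_ZC$. We get
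\[
D(Z+\Theta Z)=Z+\Theta Z+CZ+\Theta CZ.
\]
Since $DZ=Z+CZ+\Theta Z$, this says that $D\Theta=\Theta C$. The spectra of $D$ and $C$ are disjoint, so $\Theta=0$. Hence $\Omega$ vanishes on the normal spaces if and only if $DW\subseteq W$ and $\Omega(\sigma_\lambda,\sigma_\lambda)=\Omega(\sigma_\lambda,J_Z\sigma_\lambda)=0$. Together with Step~1, these are the conditions of type (III).

\emph{Step 3: the sections.} A section in $S$ is a Riemannian covering of a section in the Hadamard manifold $\bar S$, so the two are isometric. In type (II), $\bar S$ has constant curvature $-1/4$. In type (III), the space $\R B\oplus\sigma_\lambda\oplus J_Z\sigma_\lambda\oplus\R Z$ is a subalgebra of $\bar{\g s}$. Its group is a totally geodesic complex hyperbolic space of holomorphic curvature $-1$ (see~\cite[Section~2]{KollrossDR}), and $\sigma$ is a totally real subspace of its tangent space. So the curvature of the section is again $-1/4$.
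\end{proof}

\section{General results}\label{sec:general}

The following lemma allows us to use Jacobi operators without knowing the totally geodesic submanifolds of the ambient space.

\begin{lemma}\label{lem:invariant}
Let $H$ act polarly, and let $L$ be a closed connected $H$-invariant submanifold. Then $H$ acts polarly on $L$. If $p\in L$ and $\xi$ is normal to $L$ at $p$, then $T_p$ is invariant under the shape operator $\mathcal S_\xi$ of $L$, and under the component of $R(\cdot,\xi)\xi$ tangent to $L$.
\end{lemma}

\begin{proof}
The slice representation at $p$ splits as $V\oplus\nu_pL$, where $V=T_pL\ominus T_p$. If $p$ is regular in $L$, then $H_p^0$ fixes $V$, so $V$ is tangent to a section. The first assertion follows from Proposition~\ref{prop:criterion}.

Now let $p$ be arbitrary and $u\in V$. By Lemma~\ref{lem:rep}(i), some section is tangent to both $u$ and $\xi$. It is totally geodesic, so $R(u,\xi)\xi\perp T_p$. Also, $\ip{\mathcal S_\xi u}{X^*}=\ip{\nabla_uX^*}{\xi}=0$ for $X\in\g h$. Both operators are symmetric and preserve $V$, so they preserve $T_p$.
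\end{proof}

The next two lemmas are normal forms that do not require polarity.

\begin{lemma}\label{lem:hull}
Let $H$ be a connected group of isometries of a simply connected nilmanifold $N$, and let $Q$ be the closure of its projection to the group of orthogonal automorphisms. After conjugating $H$ by an element of $N$, we have $\g h+\g q=\g m\oplus\g q$ for a $Q$-invariant subalgebra $\g m\subseteq\g n$.
\end{lemma}

\begin{proof}
It suffices to arrange that $\g q$ normalizes $\g h$, for then $\g h+\g q$ is a subalgebra. The projection of $\g h$ contains $\g q'=[\g q,\g q]$. So a Levi factor of $\g h$ is a Levi factor of $\g n\rtimes\g q$, and by Malcev's theorem we may assume that $\g q'\subseteq\g h$. Let $\g n_0$ be the centralizer of $\g q'$ in $\g n$. By density, there is $T+Y\in\g h$ such that $Y\in\g n_0$ and $T$ generates a dense subgroup of the connected center of $Q$.

Split $Y=Y_0+Y_1$ according to $\g n_0=\ker T\oplus T\g n_0$. If $Y_1$ lies in the $j$th term of the lower central series of $\g n_0$, then $Y_1=TU$ for some $U$ in that term. Conjugation by $\exp U$ pushes $Y_1$ into the next term. After finitely many steps $TY=0$. Then $\ad T$ is the semisimple part of $\ad(T+Y)$, so it preserves $\g h$. Hence the connected center of $Q$ normalizes $\g h$, and so does $\g q$.
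\end{proof}

\begin{lemma}\label{lem:normal}
Let $S$ be a Heintze group and $H\subseteq G$ a closed connected subgroup not contained in $N\rtimes K$. Up to conjugation and change of presentation, $H=MA\rtimes Q$, where $Q\subseteq K$ is compact, connected and commutes with $D$, and $\g m\subseteq\g n$ is a subalgebra invariant under $D$ and $Q$.
\end{lemma}

\begin{proof}
Take $B+T+Y\in\g h$ with $T\in\g k$ and $Y\in\g n$. Since $D+T$ is invertible, successive conjugations along the lower central series remove $Y$. After a change of presentation, $B\in\g h$.

A connected group of automorphisms of a compact connected Lie group consists of inner automorphisms. So $\ad B$ has imaginary eigenvalues on $\R B\oplus\g k$, whereas its eigenvalues on $\g n$ have positive real parts. It follows that $\g h=\R B\oplus\g q\oplus\g m$, where $\g q=\g h\cap\g k$ and $\g m=\g h\cap\g n$. The compact group $Q=(H\cap K)^0$ is normalized by $A$. Adding a suitable element of $\g q$ to $B$, we obtain $[B,\g q]=0$.
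\end{proof}

\section{Polar actions on nilmanifolds}\label{sec:nil}

Let $Q$ be a compact connected Lie group that acts on $N$ by orthogonal automorphisms. For the sake of an induction, we do not assume that this action is faithful. Let $\g m\subseteq\g n$ be an invariant subalgebra and $W=\g n\ominus\g m$. Let $H\subseteq M\rtimes Q$ be a closed connected subgroup with dense projection to $Q$, such that $\g h+\g q=\g m\oplus\g q$. We assume that $H$ acts polarly on $N$.

\begin{proposition}\label{prop:nil}
The groups $H$ and $M\rtimes Q$ have the same orbits, $\g m$ is an ideal of $\g n$, and $[\g n,\g qW]\subseteq\g m$.
\end{proposition}

If $\g m=\g n$, then $H$ is transitive and there is nothing to prove. Otherwise $\g n_1=\g m+[\g n,\g n]$ is a proper ideal. Let $\g e=\g n\ominus\g n_1$, and let $p$ be the orthogonal projection of $\g n$ onto $\g e$. The map $(g,\xi)\mapsto g\exp\xi$ is an $(M\rtimes Q)$-equivariant diffeomorphism $N_1\times\g e\to N$, where the action on $\g e$ is through $Q$. The second coordinate is a homomorphism $x\colon N\to\g e$ with differential $p$.

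\begin{lemma}\label{lem:flow}
Suppose that $g\exp\xi$ is regular. Then $T_{g\exp(s\xi)}$ is independent of $s>0$, and the orthogonal projection onto it commutes with $p$ and with $\ad\xi$.
\end{lemma}

\begin{proof}
The function $\frac12|x|^2$ is $H$-invariant and has gradient $x$. Up to reparametrization, its gradient flow is $\psi_s(n)=n\exp(s\,x(n))$, for $s>-1$. This flow commutes with $H$ and is tangent to the sections. On the regular set, it therefore preserves both the tangent and the normal distribution of the orbits. Its differential at $g\exp\xi$ is
\[
\Psi_s=e^{-s\ad\xi}+\Bigl(\int_0^se^{-r\ad\xi}\,dr\Bigr)p.
\]
This is polynomial in $s$. It is unipotent on $\g n_1$ and equal to $1+s$ on $\g n/\g n_1$, so its determinant is a power of $1+s$.

Let $P_s$ be the orthogonal projection onto $T_{g\exp((1+s)\xi)}$. Then $P_s=\Psi_sP_0\Psi_s^{-1}$ is a Laurent polynomial in $1+s$. It is bounded for $s>-1$, and hence constant. Differentiating at $s=0$ shows that $P_0$ commutes with $p-\ad\xi$. Replacing $\xi$ by $2\xi$, we see that it commutes with $p-2\ad\xi$ as well.
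\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
We argue by induction on $\dim N$. By Lemma~\ref{lem:invariant}, $H$ acts polarly on $N_1$, so the proposition holds for $N_1$.

Let $g\exp\xi$ be regular, and let $\mathcal T$ be the tangent space to its orbit. By Lemma~\ref{lem:flow}, $\mathcal T=(\mathcal T\cap\g n_1)\oplus p(\mathcal T)$, and $p(\mathcal T)$ is the tangent space of $H\xi$. Letting $s\to0$ in that lemma gives $T_g\subseteq\mathcal T\cap\g n_1$. On the other hand, $\dim\mathcal T=\dim T_g+\dim H_g\xi$. Therefore $\mathcal T\cap\g n_1=T_g$ and $\dim H_g\xi=\dim H\xi$. Since $H_g$ is compact, we get $H_g\xi=H\xi=Q\xi$.

Thus the orbit of $(g,\xi)$ is $Hg\times Q\xi$, which is invariant under $M\rtimes Q$ by induction. So $H$ and $M\rtimes Q$ have the same regular orbits. By density and properness, they have the same orbits. In particular, the slice representation of $Q$ on $W$ is polar.

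Write $\g n_1=\g m\oplus\g l\oplus\g u$ orthogonally, where $Q$ fixes $\g l$ and $\g u=\g q\g u$. Let $u\in\g u$ and $\xi\in\g e$ be regular vectors. By~\eqref{eq:tangent} applied to $N_1$, the point $\exp(u)\exp(\xi)$ is regular and its tangent space is $\g m\oplus\g qu\oplus\g q\xi$. The map $\ad\xi$ preserves this space and its orthogonal complement, and takes values in $\g n_1$. We let $u$ vary and use Lemma~\ref{lem:rep}(ii) to obtain
\begin{equation}\label{eq:nil}
[\xi,\g m\oplus\g q\xi]\subseteq\g m,\qquad[\xi,\g l\oplus(\g e\ominus\g q\xi)]\subseteq\g l.
\end{equation}
Regular vectors span $\g e$, and $\g m$ is an ideal of $\g n_1$. Hence $\g m$ is an ideal of $\g n$.

The nilpotent map that $\ad\xi$ induces on $\g n_1/\g m\cong\g l\oplus\g u$ commutes with $Q_\xi^0$. By Lemma~\ref{lem:rep}(i), this group has the same orbits on $\g l\oplus\g u$ as $Q$. So $\g u$ is a sum of pairwise inequivalent nontrivial irreducible $Q_\xi^0$-modules, and Schur's lemma gives $[\xi,\g u]\subseteq\g m$. With the induction hypothesis, this yields $[\g n,\g u]\subseteq\g m$.

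We also have $[\g l,\g l]\subseteq\g m\oplus\g l$, by $Q$-invariance. Together with~\eqref{eq:nil}, this shows that $[\g n,\g n]\subseteq\g m\oplus\g l$. Modulo $\g m$, the bracket is therefore a $Q$-invariant skew form $\beta$ on $W$ with values in the trivial module $\g l$. It vanishes on $W\times\g u$, and by invariance on $W^Q\times\g qW$. For regular $\xi\in\g q\g e$, the map $\beta(\xi,\cdot)$ vanishes on $\g q\xi$ by~\eqref{eq:nil}, and on $\g q\g e\ominus\g q\xi$ by Lemma~\ref{lem:rep}(iii). Since $\g qW=\g u\oplus\g q\g e$, we conclude that $\beta(W,\g qW)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nil}]
By Lemma~\ref{lem:hull} and Proposition~\ref{prop:nil}, a polar action is orbit equivalent to that of $M\rtimes Q$, for a polar pair with $[\g n,\g qW]\subseteq\g m$. In particular, $[\sigma,\sigma]\subseteq\g m\oplus W^Q$. Formula~\eqref{eq:F} at $e$, with $X\in\g m$, gives $[\sigma,\sigma]\perp\g m$. So $[\sigma,\sigma]\subseteq W^Q\subseteq\sigma$. The converse is Proposition~\ref{prop:exI}.
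\end{proof}

\begin{proposition}\label{prop:typeI}
Let $S$ be a Heintze group. If $H\subseteq N\rtimes K$ acts polarly on $S$, then a conjugate of $H$ has the same orbits as a group of type {\rm(I)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:invariant}, $H$ acts polarly on $N$. After a conjugation, it has the same orbits on $N$ as a group $M\rtimes Q$ from Theorem~\ref{th:nil}, and $Q\subseteq K$ by construction. Both groups act trivially on the second factor of $S=N\times\R$, so they have the same orbits on $S$.

The vector field $B$ is $H$-invariant and normal to the orbits. Hence its flow preserves their tangent and normal distributions on the regular set. The differential of this flow is $e^{-tD}$ on $\g n$. By~\eqref{eq:tangent}, we get $e^{-tD}\g m\perp e^{-tD}\sigma$ for every section $\sigma$, and the sections cover $W$.
\end{proof}

\section{Polar actions that do not preserve the horospheres}\label{sec:hyp}

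Let $H=MA\rtimes Q$ be as in Lemma~\ref{lem:normal}, and assume that it acts polarly and is not transitive. At this point $\g m$ is only known to be a subalgebra. We have $T_e=\R B\oplus\g m$, and the slice representation of $Q$ on $W=\g n\ominus\g m$ is polar. Define $E$, $C$ and $W_\mu$ as in the introduction.

Formula~\eqref{eq:F} at $e$, with $X=B$, shows that $C\sigma\perp\sigma$ for every section $\sigma$ of $W$. By Lemma~\ref{lem:rep}(ii), $Cw\in\g qw$ for all $w\in W$. In particular $C$ preserves each $W_\mu$.

Let $\g n_\mu$ be the sum of the generalized eigenspaces of $D$ whose eigenvalues have real part $\mu$. Then $\g m+\g n_\mu=\g m\oplus W_\mu$ and $[\g n_\mu,\g n_\nu]\subseteq\g n_{\mu+\nu}$. Writing $W_{>\mu}$ for the sum of the $W_\nu$ with $\nu>\mu$, we deduce that
\begin{equation}\label{eq:raise}
[\g m,W_\mu]\subseteq\g m\oplus W_{>\mu}.
\end{equation}
Let $\lambda$ be the least eigenvalue of $E$. Since $\g n_\nu\subseteq\g m$ for $\nu<\lambda$, we have $[\g n,\g n]\subseteq\g m\oplus W_{>\lambda}$. Hence
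\[
\g s_1=\R B\oplus\g m\oplus W_{>\lambda}=\g s\ominus W_\lambda
\]
is a subalgebra, and the corresponding subgroup $S_1$ is $H$-invariant.

For $\xi\in W_\lambda$, the two operators of Lemma~\ref{lem:invariant} for $L=S_1$ are left-invariant under $S_1$. Each of them is thus a single endomorphism of $\g s_1$ that preserves all the spaces $T_g$ with $g\in S_1$. The main step of the proof is to show how restrictive this is.

\begin{lemma}\label{lem:scalar}
Assume that $W_{>\lambda}\ne0$. Let $\Phi$ be a symmetric endomorphism of $\g s_1$ that preserves $T_g$ for all $g\in S_1$. Then $\Phi$ acts on $\R B\oplus W_{>\lambda}$ as a scalar.
\end{lemma}

\begin{proof}
Let $w\in W_\mu$ with $\mu>\lambda$, and put $g_\varepsilon=\exp(\varepsilon w)$. For $X\in T_e\subseteq\g h$ and $T\in\g q$,
\[
X^*_{g_\varepsilon}=X+\varepsilon[X,w]+O(\varepsilon^2),\qquad T^*_{g_\varepsilon}=\varepsilon Tw+O(\varepsilon^2),
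\]
and $T^*_{g_\varepsilon}=0$ if $Tw=0$. Therefore $T_{g_\varepsilon}$ converges to $V=T_e\oplus\g qw$ as $\varepsilon\to0$, and $\Phi$ preserves $V$. The vector $\Phi(X^*_{g_\varepsilon})-(\Phi X)^*_{g_\varepsilon}$ lies in $T_{g_\varepsilon}$. Dividing it by $\varepsilon$ and passing to the limit gives
\begin{equation}\label{eq:key}
\Phi[X,w]-[\Phi X,w]\in V,\qquad X\in T_e.
\end{equation}

Write $\Phi B=aB+Y$ with $Y\in\g m$. We have $[B,w]\equiv\mu w$ modulo $V$, so~\eqref{eq:key} with $X=B$ reads
\[
\mu(\Phi-a)w\equiv[Y,w]\pmod V.
\]
The vectors $w$ and $\Phi w$, and the space $W_{>\mu}$, are orthogonal to $V$. By~\eqref{eq:raise}, it follows that $(\Phi-a)w\in W_{>\mu}$. Thus $\Phi-a$ is nilpotent on $W_{>\lambda}$. Being symmetric, it vanishes there.

Finally, $\Phi Y=|Y|^2B+Y'$ for some $Y'\in\g m$. Put $X=Y$ in~\eqref{eq:key} and take the inner product with $w$. The terms $\ip{[Y,w]}{w}$ and $\ip{[Y',w]}{w}$ vanish by~\eqref{eq:raise}, so we are left with $\mu|Y|^2|w|^2=0$. Hence $Y=0$.
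\end{proof}

\begin{proposition}\label{prop:structure}
The subalgebra $\g m$ is an ideal of $\g n$, and $W=W_\lambda\oplus W_{2\lambda}$. If $W_{2\lambda}\neq0$, then~\eqref{eq:hyp} holds.
\end{proposition}

\begin{proof}
If $W=W_\lambda$, then $[\g n,\g n]\subseteq\g m$ and we are done. Assume $W_{>\lambda}\ne0$, and take unit vectors $\xi\in W_\lambda$ and $w\in W_\mu$ with $\mu>\lambda$.

The shape operator of $S_1$ is given by $2\ip{\mathcal S_\xi X}{X'}=\ip{[\xi,X]}{X'}+\ip{[\xi,X']}{X}$. Since $\ip{\mathcal S_\xi B}{B}=0$, Lemma~\ref{lem:scalar} gives $\mathcal S_\xi B=\mathcal S_\xi w=0$. These two equations say that
\begin{equation}\label{eq:shape}
D\xi\in W_\lambda,\qquad\ip{[\xi,X]}{w}=-\ip{[\xi,w]}{X}\quad(X\in\g s_1).
\end{equation}
In particular, $D\xi=\lambda\xi+C\xi$ and $W_\lambda\subseteq\g n_\lambda$.

Next we use the curvature formula for left-invariant metrics~\cite[7.30]{Besse}:
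\begin{align*}
\ip{R(X,Y)Y}{X}={}&|U(X,Y)|^2-\ip{U(X,X)}{U(Y,Y)}-\tfrac34|[X,Y]|^2\\
&-\tfrac12\ip{[X,[X,Y]]}{Y}-\tfrac12\ip{[Y,[Y,X]]}{X},
\end{align*}
where $2\ip{U(X,Y)}{X'}=\ip{[X',X]}{Y}+\ip{X}{[X',Y]}$. We have $U(B,B)=0$ and $2U(\xi,B)=-\lambda\xi+C\xi$, so
\[
\sec(\xi,B)=\bigl(\tfrac14-\tfrac34\bigr)(\lambda^2+|C\xi|^2)-\tfrac12(\lambda^2-|C\xi|^2)=-\lambda^2.
\]
Define $J_w\in\g{so}(W_\lambda)$ by $\ip{J_w\xi}{\eta}=\ip{[\xi,\eta]}{w}$. Then $U(\xi,\xi)=\lambda B$ and $\ip{U(w,w)}{B}=\mu$. By~\eqref{eq:shape},
\begin{equation}\label{eq:double}
2U(\xi,w)=[\xi,w]-J_w\xi,\qquad\ip{[\xi,[\xi,w]]}{w}=-|[\xi,w]|^2.
\end{equation}
As $[\xi,w]\perp W_\lambda$, the terms in $|[\xi,w]|^2$ cancel, and we find
\[
\sec(\xi,w)=\tfrac14|J_w\xi|^2-\lambda\mu.
\]

Lemma~\ref{lem:scalar}, applied to the Jacobi operator of $\xi$, shows that these two sectional curvatures are equal. Therefore
\[
|J_w\xi|^2=4\lambda(\mu-\lambda)>0.
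\]
So $w$ is not orthogonal to $[W_\lambda,W_\lambda]\subseteq\g n_{2\lambda}\subseteq\g m\oplus W_{2\lambda}$, which forces $\mu=2\lambda$. Thus $W=W_\lambda\oplus W_{2\lambda}$ and $J_w^2=-4\lambda^2\id$.

Now $[\xi,[\xi,w]]$ lies in the sum of the $\g n_\nu$ with $\nu>2\lambda$, which is contained in $\g m$. By~\eqref{eq:double}, $[\xi,w]=0$. Then~\eqref{eq:shape} gives $[\xi,\g m]\perp W_{2\lambda}$. Together with~\eqref{eq:raise}, this proves that $[\g m,W]\subseteq\g m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A transitive action is of type (II), with $W=0$. The other listed actions are polar by Propositions~\ref{prop:exI} and~\ref{prop:exII}. Conversely, let $H$ be polar and not transitive. If $H\subseteq N\rtimes K$, we apply Proposition~\ref{prop:typeI}. Otherwise, Lemma~\ref{lem:normal} and Proposition~\ref{prop:structure} show that $H=MA\rtimes Q$ satisfies the hypotheses of Proposition~\ref{prop:exII}. So it is of type (II) or (III).
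\end{proof}

\section{Polar actions on Damek--Ricci spaces}\label{sec:DR}

Let $S$ be a nonsymmetric Damek--Ricci space, with its standard presentation and derivation $D$. By Subsection~\ref{sec:DRprelim}, Theorem~\ref{th:main} applies to all polar actions on $S$. Moreover, every ideal $\g m$ of $\g n$ satisfies $\g z\subseteq\g m$ or $\g m\subsetneq\g z$, so $\g m$ and $W$ are $D$-invariant.

\begin{proof}[Proof of Theorem~\textup{\ref{th:DR}~(1)}]
Consider an action of type (I). If $\g z\subseteq\g m$, then $\sigma\subseteq\g v$ is a subalgebra if and only if it is abelian, and the other two conditions are automatic. This is case (a) with $\g b=0$. If $\g m\subsetneq\g z$, then $[\g n,\g q\g v]\subseteq\g m$ forces $\g q\g v=0$. The subalgebra $\sigma$ then contains $\g v$, so it equals $\g n$, and the action is trivial.

Now consider an action of type (II) or (III), for a presentation with derivation $D+T$, where $T\in\g k$. Then $T$ preserves $\g m$, and $E=D|_W$, $C=T|_W$. Since $Cw\in\g qw$, the group $\exp(\R T)$ preserves each orbit of $M\rtimes Q$. It also commutes with $A$, so the orbits do not change if we replace $T$ by $0$. Type (II) is then case (a) with $\g b=\g a$, and type (III) is case (b).
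\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:DR}~(2)}]
The orbits of each listed group are determined by $\g b$, $\g m$ and the $Q$-orbits in $W$, so the condition is sufficient. Conversely, let $\phi$ be an orbit equivalence. It preserves $B$, and $\g b=0$ exactly when $B$ is normal to all orbits. Thus $\g b_1=\g b_2$.

If $\g b=\g a$, the orbit through $e$ is the only one tangent to $B$. Indeed, every other orbit contains a point $\exp(v+z)$ with $0\ne v+z\in\sigma$, and there the normal vector $\hat v+\hat z$ given by~\eqref{eq:normal} has a nonzero $B$-component. If $\g b=0$, the union of the orbits of least dimension is the subgroup $\exp(\g m\oplus W^Q)A$, which normalizes $M\rtimes Q$.

In both cases, we can compose $\phi$ with a left translation so that it fixes $e$ and remains an orbit equivalence. Then $\phi$ is an orthogonal automorphism. It maps $\g b_1\oplus\g m_1$ to $\g b_2\oplus\g m_2$, and it matches the orbits of the slice representations at $e$.
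\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:DR}~(3)}]
Let $m=\dim\g z$, and fix a unit vector $Z\in\g z$. We first give examples.

If $m\in\{2,3\}$, the isotypic components of the Clifford module $\g v$ are quaternionic vector spaces. Take $\g m=\g z\ominus\R Z$, and let $Q$ be the product of their compact symplectic groups, which commute with $J$. A section is spanned by $Z$ and one vector from each component. Distinct components commute, so the conditions of (b) hold.

If $(m,\dim\g v)=(6,8)$, take $\g m=0$ and $Q=\mathsf{Spin}(6)$. The stabilizer $\mathsf{Spin}(5)$ of $Z$ is transitive on the unit sphere of $\g v$. Hence $\R\xi\oplus\R Z$ is a section for any nonzero $\xi\in\g v$, and (b) holds again.

Conversely, suppose that an action of case (b) exists. All sections of $\g v$ are abelian, so Lemma~\ref{lem:rep} gives
\begin{equation}\label{eq:go}
J_{Z'}v\in\g k_Zv\qquad\text{for all }v\in\g v,\ Z'\in\g z,
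\end{equation}
where $\g k_Z$ is the isotropy algebra of the vector $Z$ in (b). As $K$ is transitive on the unit sphere of $\g z$, this holds for every $Z$. For $Z'=Z$, it is the condition for $N$ to be a geodesic orbit space~\cite{Gordon}. By Riehm's classification~\cite{Riehm}, either $m\le3$, or $m\in\{5,6\}$ and $\dim\g v=8$, or $m=7$ and $\g v$ is isotypic of dimension $8$, $16$ or $24$. Since $S$ is not symmetric, only two cases remain to be excluded.

If $m=5$, take $Z=Z_5$. The involution $J_1J_2J_3J_4$ commutes with $\g k_Z$ and anticommutes with $J_1$. Its eigenvectors violate~\eqref{eq:go}.

If $m=7$ and $\g v=\R^8\otimes\R^k$ with $k\in\{2,3\}$, take $Z=Z_7$. The function
\[
f(v_1,\dots,v_k)=\sum_{a<b}\ip{J_7v_a}{v_b}^2
\]
is invariant under $\g k_Z=\g{spin}(6)\oplus\g{so}(k)$. Let $|v_1|=1$ and $v_2=J_7v_1+J_7J_1v_1$, with $v_3=0$ if $k=3$. Then $df_v(J_1v)=4$, which contradicts~\eqref{eq:go}.
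\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion follows from Lemma~\ref{lem:isom}, Theorem~\ref{th:main} and Proposition~\ref{prop:exII}.

For the actions in Theorem~\ref{th:DR}, the orbit through $e$ has the least dimension, and its tangent space is $\g b\oplus\g m\ne0$. So there are no fixed points. If $\g b=0$, the section $\exp(\sigma)A$ has the metric $dt^2+e^{-t}|dx|^2$, of curvature $-1/4$. If $\g b=\g a$, we use Proposition~\ref{prop:exII} with $\lambda=1/2$. Finally, if there are no singular orbits, then $Q$ acts trivially on $W$. Thus $W=\sigma$ is abelian, which is only possible in case (a).
\end{proof}

\end{document}
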